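\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Ad}{\mathrm{Ad}\,}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\cc{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Fernando--Kac subalgebras of finitary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

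\begin{abstract}
Let $\g$ be one of the complex Lie algebras $\sl_\infty$, $\so_\infty$, $\sp_\infty$. A subalgebra of $\g$ is a Fernando--Kac subalgebra if it is the set of all elements acting locally finitely on some simple $\g$-module. Such a subalgebra is algebraic. We prove the converse for all subalgebras outside an exceptional class, whose members are infinite dimensional, are determined elementwise by their action on finitely many vectors and covectors, and have small normalizer. In particular every finite-dimensional algebraic subalgebra is Fernando--Kac, and an arbitrary algebraic subalgebra becomes Fernando--Kac once the natural representation is enlarged by a trivial summand of infinite dimension.

For the parabolic subalgebras classified by Dan-Cohen and Penkov the answer is complete: a parabolic subalgebra is Fernando--Kac if and only if its trace conditions are rational. All Borel subalgebras have this property, including the locally nilpotent ones.
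\end{abstract}

\section{Introduction}

This paper concerns the subalgebras which the simple modules of $\sl_\infty$, $\so_\infty$, and $\sp_\infty$ single out. If $M$ is a module over a locally finite Lie algebra $\g$, then by a theorem of Fernando \cite{F} and Kac \cite{K} the elements of $\g$ acting locally finitely on $M$ form a subalgebra $\g[M]$. We call $\k\subset\g$ a \emph{Fernando--Kac subalgebra} if $\k=\g[M]$ for a simple module $M$. Highest weight modules, weight modules, Harish-Chandra modules, and integrable modules are all subject to conditions on $\g[M]$, and it is a basic problem to decide which subalgebras occur.

For finite-dimensional reductive $\g$, Penkov and Serganova \cite{PS} proved that every subalgebra containing a Cartan subalgebra is Fernando--Kac, and they found a subalgebra of $\sl_n$ which is not. The variant of the problem in which $M$ has finite $\k$-multiplicities is studied in \cite{PSZ} and \cite{Mi}; see also the survey \cite{PZ1}. For locally reductive $\g$, Penkov and Zuckerman \cite{PZ2} applied cohomological induction to subalgebras $\k$ which are the sum of a finite-dimensional reductive subalgebra and its centralizer, and gave sufficient conditions for the equality $\g[M]=\k$. The structure theory of \cite{DP}, \cite{D}, \cite{DCP} has meanwhile produced subalgebras of a quite different kind. A Borel subalgebra of $\sl_\infty$ can consist of nilpotent elements, and a parabolic subalgebra can be cut out of its normalizer by trace conditions. We know of no earlier result deciding which of these are Fernando--Kac.

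Our results are as follows. Let $\g$ be $\sl_\infty$, $\so_\infty$, or $\sp_\infty$, with natural and conatural modules $V$ and $V_*$. A subalgebra $\k$ is \emph{discrete} if there is a finite subset of $V\cup V_*$ which no nonzero element of $\k$ annihilates. It is \emph{exceptional} if the subset can be chosen so that, in addition, no copy of $\sl_2$ normalizing $\k$ annihilates it. The main result, Theorem~\ref{main}, states that a nonexceptional subalgebra is Fernando--Kac if and only if it is algebraic. There is no assumption of reductivity, and none on Cartan subalgebras. The theorem covers all finite-dimensional subalgebras, all subalgebras containing an infinite-dimensional simple subalgebra, and all parabolic subalgebras. It also covers every subalgebra after $V$ is replaced by $V\oplus V$. We do not settle the case of exceptional subalgebras, and we make no claim about $\k$-multiplicities.

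The theorem has no finite-dimensional counterpart. For instance, let $\p$ be a maximal parabolic subalgebra of $\sl_n$ with $n\geq 3$. If $[\p,\p]$ acts locally finitely on a simple module, then the Casimir element forces $\p$ to act locally finitely too. In $\sl_\infty$ the corresponding subalgebra $[\p,\p]$ is Fernando--Kac.

The simple modules are obtained as direct limits of induced modules over the members $\g_n$ of an exhaustion of $\g$. These induced modules generally have infinite length, so everything depends on the connecting maps. We embed an induced module in a tensor product $N\otimes E$ with $\dim E<\infty$, in such a way that the coefficients of prescribed vectors generate $N$. We then embed $N\otimes E$ in a larger induced module, in which every operator on $E$ is realized by an element of $U(\g)$. The second step rests on Theorem~\ref{covariants}, which produces a nonzero left ideal $L$ such that $\Hom(E,L)$ is generated by $\g_n$-equivariant maps. After a suitable localization the unit ideal has this property. Section~\ref{saturated} shows how to undo the localization one root vector at a time, using Weyl's theorem on complete reducibility.

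The last section applies the main theorem to parabolic subalgebras.

\section{Preliminaries on Fernando--Kac subalgebras}

We work over $\C$. As in \cite{DCP}, $V$ and $V_*$ are nondegenerately paired spaces of countable dimension, and $\g$ is $\sl(V,V_*)$, $\so(V)$, or $\sp(V)$, with $V_*=V$ in the last two cases. For $a\in V$ and $b\in V_*$ we write $a*b$ for $a\otimes b$, $a\otimes b-b\otimes a$, or $a\otimes b+b\otimes a$, respectively.

Fix exhaustions of $V$ and $V_*$ by nondegenerately paired subspaces $V_n$ and $V_{*n}$ of finite dimension at least $6$. They give an exhaustion $\g=\bigcup_n\g_n$, where $\g_n$ is the Lie algebra of $G_n=SL(V_n)$, $SO(V_n)$, or $Sp(V_n)$. Let $\cc_n\subset\g$ be the annihilator of $V_n$ and $V_{*n}$. It is isomorphic to $\g$ and commutes with $\g_n$. We write $U_d$ for the $d$-th term of the standard filtration of an enveloping algebra. Rational modules over algebraic groups are understood to be finite dimensional.

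We use two standard facts. The endomorphisms of a simple module of countable dimension are scalars (Dixmier's lemma). If a finite-dimensional Lie algebra is spanned by elements acting locally finitely on a module, then every vector generates a finite-dimensional submodule; this follows from the Poincar\'e--Birkhoff--Witt (PBW) theorem.

\begin{defn}
A subalgebra $\k\subset\g$ is
\begin{enumerate}
\item \emph{algebraic} if each $\k_n:=\k\cap\g_n$ is the Lie algebra of a closed subgroup of $G_n$;
\item \emph{discrete} if $\k\cap\cc_n=0$ for some $n$;
\item \emph{exceptional} if for some $n$ one has $\k\cap\cc_n=0$ and no subalgebra of $\cc_n$ isomorphic to $\sl_2$ normalizes $\k$.
\end{enumerate}
\end{defn}

None of these notions depends on the exhaustion.

\begin{prop}\label{necessity}
If $M$ is a simple $\g$-module, then $\g[M]$ is algebraic.
\end{prop}

\begin{proof}
Let $x\in\g[M]\cap\g_n$. For a $\Q$-linear map $f\colon\C\to\C$, let $x_f\in\g_n$ act by $f(c)$ on the generalized $c$-eigenspace of $x$ in $V_n$. Define an operator $D_f$ on $M$ by the same rule. An element of the generalized $c'$-eigenspace of $\ad x$ carries the generalized $c$-eigenspace of $M$ into the generalized $(c+c')$-eigenspace. Hence $x_f-D_f$ commutes with $\g$, and so it is a scalar. Thus $x_f\in\g[M]$. In particular both Jordan components of $x$ lie in $\g[M]$. The nilpotent component and the elements $x_f$ span the algebraic hull of $\C x$. A linear Lie algebra containing the algebraic hull of each of its elements is algebraic \cite{C}.
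\end{proof}

The next lemma supplies all the finite-dimensional modules we shall need.

\begin{lemma}\label{jets}
Let $\Gamma'\subset\Gamma$ be connected affine algebraic groups, $F$ a rational $\Gamma'$-module with basis $\{f_a\}$, and $d\geq0$. Let $x^I$ denote the ordered monomials in a basis of a complement to $\mathrm{Lie}\,\Gamma'$ in $\mathrm{Lie}\,\Gamma$. There exist a character $\chi$ of $\Gamma'$, a rational $\Gamma$-module $E$, and a $\Gamma'$-homomorphism $j\colon F\otimes\chi^{-1}\to E$ such that the vectors $x^Ij(f_a)$ with $|I|\leq d$ are linearly independent. If $\Gamma/\Gamma'$ is quasi-affine, one may take $\chi=1$.
\end{lemma}

\begin{proof}
By Chevalley's theorem $\Gamma/\Gamma'$ carries an ample homogeneous line bundle, and in the quasi-affine case the trivial bundle is ample. Twist the homogeneous bundle with fiber $F^*$ by a high power of this line bundle, and let $\chi$ be the fiber of that power. The global sections then map onto the $d$-jets at the base point. Take for $E^*$ a finite-dimensional $\Gamma$-stable space of sections which maps onto these jets, and for $j$ the transpose of evaluation at the base point.
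\end{proof}

Simple $\sl_2$-modules with zero Fernando--Kac subalgebra go back to Arnal and Pinczon \cite{AP}. Here is a convenient one.

\begin{lemma}\label{moduleP}
Put $D=\frac{d}{dt}+t^2$. The operators $t^2$, $tD+\frac12$, $D^2$ make $P:=\C[t]$ a simple $\sl_2$-module. Each nonzero element of $\sl_2$ acts as multiplication by a nonzero monomial of positive degree, up to terms which raise the degree less.
\end{lemma}

\begin{proof}
Since $[D,t]=1$, the three operators span $\sl_2$. Their leading terms are $t^2$, $t^3$, $t^4$. This gives the second claim and shows that a nonzero submodule has finite codimension. The Casimir element, normalized to act by $k(k+2)$ on the simple module of dimension $k+1$, acts on $P$ by $-\frac34$. Hence $P$ has no nonzero finite-dimensional quotient.
\end{proof}

\section{Saturated sets and localization}\label{saturated}

In this section and the next we fix $G:=G_n$ and a rational $G$-module $E$. A \emph{$G$-algebra} is a unital associative algebra $B$ on which $G$ acts by automorphisms. The space $\Hom(E,B)$ is a $B$-bimodule containing $E^*$ and the space of \emph{covariants} $\Cov(B):=\Hom_G(E,B)$. Put
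$$I(B):=\{a\in B^G \colon aE^*\subset B\cdot\Cov(B)\}.$$
As $\Cov(B)$ is stable under right multiplication by $B^G$, this is a two-sided ideal of $B^G$.

\begin{defn}
A finite set $T\subset B^G$ is \emph{saturated} in $B$ if $T\subset\sum_{t\in T}I(B)\,t$.
\end{defn}

A saturated set remains saturated in any larger $G$-algebra. It also remains saturated if we adjoin left $B^G$-multiples of its elements, or multiply its elements on the left by units of $B^G$.

We call $z\in B$ \emph{ad-nilpotent} if $\ad z$ is locally nilpotent on $B$. If $B$ is a domain and $z\neq0$ is ad-nilpotent, the Ore localization $B[z^{-1}]$ exists and is a domain. Ad-nilpotent elements which commute with $z$ remain ad-nilpotent in $B[z^{-1}]$. Sums and products of commuting ad-nilpotent elements are ad-nilpotent, and so is the inverse of an ad-nilpotent unit.

Let $\s$ be a finite-dimensional simple Lie algebra. A homomorphism $\rho\colon\s\to B^G$ is \emph{integrable} if the resulting adjoint action of $\s$ on $B$ is locally finite. It then takes nilpotent elements to ad-nilpotent elements.

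\begin{lemma}\label{descent}
Let $B$ be a $G$-algebra which is a domain, $\rho\colon\s\to B^G$ an integrable homomorphism, and $e\in\s$ a nilpotent element with $z:=\rho(e)\neq0$. If $T_0$ is saturated in $B[z^{-1}]$, then for some $N$ the set $z^NT_0$ is contained in a saturated subset of $B$.
\end{lemma}

\begin{proof}
We may assume $T_0\subset B^G$. Write $I=I(B)$ and $U=U(\s)$, and regard $B^G$ as a $U$-bimodule via $\rho$. Every covariant of $B[z^{-1}]$ has the form $z^{-k}\iota$ with $\iota\in\Cov(B)$. Therefore every element of $I(B[z^{-1}])$ is carried into $I$ by left multiplication by a power of $z$. Consequently
\begin{equation}\label{torsion}
z^kT_0\subset IT_0\quad\text{for some }k.
\end{equation}

Let $X:=UT_0U$. By integrability $T_0$ lies in a finite-dimensional $\ad\s$-stable subspace of $X$, so $X$ is finitely generated as a left and as a right $U$-module. Consider the subbimodule $X_0:=X\cap IX$. The elements of $X/X_0$ killed on the left by a power of $e$ form a subbimodule, and by \eqref{torsion} it is all of $X/X_0$. The simply connected group of $\s$ acts on $B$ by automorphisms, preserving $X$ and $X_0$. Hence all conjugates of $e$ act locally nilpotently on $X/X_0$ from the left. They span $\s$, so $\dim X/X_0<\infty$.

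The right annihilator $J\subset U$ of $X/X_0$ is thus an ideal of finite codimension. The algebra $U/J^2$ is finite dimensional, hence semisimple by Weyl's theorem, so $J=J^2$. It follows that
$$XJ=XJ\cdot J\subset X_0J\subset I\cdot XJ.$$
Any finite set which generates $XJ$ as a left $U$-module is therefore saturated. Such sets exist because $U$ is Noetherian. Finally, $X/XJ$ is a finite-dimensional left $\s$-module. Hence $z^NT_0\subset XJ$ for large $N$, and we may include $z^NT_0$ among the generators.
\end{proof}

In the symplectic case we shall also need square roots. We adjoin them as in Mathieu's twisted localization \cite{M}. Let $z\in B^G$ be an ad-nilpotent unit of a $G$-algebra $B$. The automorphism $\Ad z$ is locally unipotent, so $\sigma:=\exp(\frac12\log\Ad z)$ is an automorphism of $B$ commuting with $G$. The rules $\tau b=\sigma(b)\tau$ and $\tau^2=z$ define a $G$-algebra $B[z^{1/2}]:=B\oplus B\tau$. The element $\tau$ is $G$-invariant and commutes with every element of $B$ which commutes with $z$.

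\begin{lemma}\label{root}
If $T$ is saturated in $B[z^{1/2}]$, then the coefficients of $1$ and $\tau$ in the elements of $T\cup\tau T$ form a saturated subset of $B$.
\end{lemma}

\begin{proof}
The left module generated by the covariants of $B[z^{1/2}]$ is $B\,\Cov(B)\oplus\tau B\,\Cov(B)$. Since $\sigma$ preserves $I(B)$, we get $I(B[z^{1/2}])=I(B)\oplus I(B)\tau$. Hence $T\cup\tau T\subset I(B)\,(T\cup\tau T)$. It remains to apply the two projections onto $B$, which are left $B$-linear and $G$-equivariant.
\end{proof}

We now iterate Lemma~\ref{descent}. Let $\s(Z)$ be $\sl(Z,Z_*)$, $\so(Z)$, or $\sp(Z)$ for a finite-dimensional space $Z$. A \emph{corner} of size $k$ in $\s(Z)$ is a matrix $(a_i*b_j)$, where $a_1,\dots,a_k\in Z$ and $b_1,\dots,b_k\in Z_*$ are linearly independent families with $\langle a_i,b_j\rangle=0$ for all $i,j$. For $\so(Z)$ and $\sp(Z)$ we require $b_i=a_i$, and for $\so(Z)$ we require $k$ to be even. The entries of a corner are commuting nilpotent elements.

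The \emph{leading block} of a corner is its upper left block of size $1$, or of size $2$ for $\so(Z)$. The first \emph{pivot} is the entry $a_1*b_1$, or $a_1*a_2$ for $\so(Z)$. The remaining pivots are defined inductively as the pivots of the Schur complement of the leading block. We use the same terms for the image $\beta$ of a corner in a domain. We call $\beta$ \emph{regular} if its leading principal minors (of even order for $\so(Z)$) are nonzero, so that all pivots are defined and nonzero.

\begin{prop}\label{pivots}
Let $B$ be a $G$-algebra which is a domain, and let $\rho\colon\s(Z)\to B^G$ be integrable. Suppose the image $\beta$ of a corner of size $k$ is regular, and $\dim Z\geq2k+6$.
\begin{enumerate}
\item The pivots of $\beta$ can be inverted successively, giving a domain $B'$. The commutative algebra $R$ generated by the entries of $\beta$ and the inverses of the pivots consists of ad-nilpotent elements of $B'$.
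\item If $t$ belongs to a saturated subset of $B'$, then $\delta t$ belongs to a saturated subset of $B$ for some nonzero $\delta\in R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e\in\s(Z)$ be the first pivot of the corner, and let $z=\rho(e)$. Complete the vectors occurring in the leading block to a nondegenerate subspace of dimension $2$ (or $4$ for $\so(Z)$), orthogonal to the remaining $a_i$ and $b_i$. For $\sl(Z,Z_*)$ this is to be done in both $Z$ and $Z_*$. Let $Z_1$, $Z_{*1}$ be the orthogonal complements. The remaining $a_i$, $b_i$ define a corner of $\s(Z_1)$. By Lemma~\ref{descent} and induction, it suffices to find an integrable homomorphism $\rho_1\colon\s(Z_1)\to B[z^{-1}]^G$ which takes this smaller corner to the Schur complement in $\beta$.

We use the classical splitting of a Heisenberg subalgebra; compare \cite{Di}. Let $H$ be spanned by the $*$-products of the vectors of the leading block with vectors of $Z_1$ and $Z_{*1}$. Then $H\oplus\C e$ is a Heisenberg algebra. The algebra $\s(Z_1)$ centralizes $e$ and acts symplectically on $H$. Thus for $y\in\s(Z_1)$ there is a unique symmetrized quadratic expression $\theta(y)$ in $H$ with $[\theta(y),x]=e\,[y,x]$ for all $x\in H$. Put
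$$y':=y-e^{-1}\theta(y)\in U(\s(Z))[e^{-1}].$$
This element commutes with $H$ and $e$. Since $\theta$ is $\s(Z_1)$-equivariant, $[y_1',y_2']=[y_1,y_2']=[y_1,y_2]'$. So $\rho_1(y):=\rho(y')$ is a homomorphism.

Take any corner of $\s(Z_1)$, and border it to a corner of $\s(Z)$ with the given leading block. The elements of $H$ act on the bordered matrix by infinitesimally adding the leading rows and columns to the others. These operations preserve the Schur complement. The entry of the Schur complement in the position of $y$ therefore commutes with $H$. It has the form $y-e^{-1}\theta$, with $\theta$ a quadratic form in commuting elements of $H$, so it equals $y'$.

This identifies the image of the smaller corner. It also shows that, for an entry $y$ of any corner of $\s(Z_1)$, the element $\rho_1(y)$ is a polynomial in commuting ad-nilpotent elements. Hence $\rho_1(y)$ is ad-nilpotent. Such entries span $\s(Z_1)$, so $\rho_1$ is integrable.
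\end{proof}

\section{Left ideals generated by covariants}

We first consider Weyl algebras. Let $Y$ be a space of finite even dimension. If $G=SL(V_n)$, let $W(Y)$ be the Weyl algebra of the symplectic space $(V_n\otimes Y^*)\oplus(Y\otimes V_{*n})$. If $G=SO(V_n)$ or $Sp(V_n)$, give $Y$ a nondegenerate antisymmetric or symmetric form, respectively, and let $W(Y)$ be the Weyl algebra of $V_n\otimes Y$.

\begin{lemma}\label{weyl}
If $\dim Y\geq2\dim V_n+6$, then some saturated subset of $W(Y)$ contains a nonzero element.
\end{lemma}

\begin{proof}
Quadratic elements give a homomorphism $\rho\colon\s(Y)\to W(Y)^G$, where $\s(Y)$ is $\sl(Y)$, $\sp(Y)$, or $\so(Y)$. It is integrable because the adjoint action preserves the degree filtration. Take a corner of $\s(Y)$ of size $k=\dim V_n$. Up to a nonzero scalar, its image $\beta$ is the Gram matrix of $k$ vectors of $V_n$ (paired with $k$ covectors if $G=SL(V_n)$) whose coordinates are algebraically independent commuting generators of $W(Y)$. In particular $\beta$ is regular. Let $W'$ be the localization given by Proposition~\ref{pivots}.

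In $W'$ the determinant of $\beta$ is invertible, and hence so are the square matrices of coordinates. This says that each $\lambda\in V_n^*$ can be written as $\sum_ib_i\iota_i$, with $b_i\in W'$ and $\iota_i\in\Hom_G(V_n,W')$. The property passes to tensor products: if $\lambda=\sum b_i\iota_i$ and $\lambda'=\sum b'_j\iota'_j$, then
$$\lambda(\eta)\lambda'(\eta')=\sum_{i,j}b'_jb_i\cdot\iota_i(\eta)\iota'_j(\eta').$$
It clearly passes to direct sums and submodules. As $E$ embeds in a direct sum of tensor powers of $V_n$, we conclude that $1\in I(W')$. Thus $\{1\}$ is saturated in $W'$, and Proposition~\ref{pivots} applies.
\end{proof}

\begin{thm}\label{covariants}
There exist $m>n$, a subalgebra $\n\subset\g_m$ with $\n\cap\g_n=0$, and a left ideal $L\subset U(\g_m)$ with $L\cap U(\n)\neq0$, such that the left $U(\g_m)$-module $\Hom(E,L)$ is generated by finitely many covariants.
\end{thm}

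\begin{proof}
Fix an even number $k\geq2\dim V_n+6$. Choose $m$ so large that $\cc_n\cap\g_m=\s(Z)$ with $\dim Z\geq2k+6$, and put $B=U(\g_m)$. The inclusion $\s(Z)\subset B^G$ is integrable, and any corner $\beta=(a_i*b_j)$ of size $k$ is regular. Let $B'$ and $R$ be as in Proposition~\ref{pivots}.

For $v\in V_n$ and $w\in V_{*n}$ put $x_j(v)=v*b_j$ and $y_i(w)=a_i*w$. In the orthogonal and symplectic cases $y_i=\pm x_i$. These elements commute with $R$, and their only nonzero commutators are
$$[y_i(w),x_j(v)]=\pm\langle v,w\rangle\,\beta_{ij},$$
with a sign depending only on the type of $\g$. Together with the entries of $\beta$ they span a subalgebra $\n$ with $\n\cap\g_n=0$.

Apply Gaussian elimination over $R$ to $\beta$. For $\sl_\infty$, row and column operations bring $\beta$ to the identity matrix. For $\so_\infty$, the matrix $\beta$ is congruent to a constant nondegenerate antisymmetric matrix. In these two cases put $B''=B'$. For $\sp_\infty$, the matrix $\beta$ is congruent to the diagonal matrix of its pivots. In this case adjoin square roots of the pivots one after another, obtaining an algebra $B''$ over which $\beta$ is congruent to the identity. The square roots commute with one another and with $R$ and $\n$.

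In each case the corresponding linear combinations of the $x_j$ and $y_i$ satisfy the defining relations of $W(Y)$, with $\dim Y=k$. Since $W(Y)$ is simple, we obtain a $G$-equivariant embedding $W(Y)\subset B''$. By Lemmas~\ref{weyl} and~\ref{root}, some saturated subset of $B'$ contains a nonzero element of $R\,U(\n)$. By Proposition~\ref{pivots} the same holds for $B$. Multiplying this element on the left by a polynomial in the entries of $\beta$, we obtain a saturated set $T\subset B^G$ containing a nonzero element of $U(\n)$.

Let $L=BT$. Take $t\in T$ and $\lambda\in E^*$, and write $t=\sum a_it_i$ with $a_i\in I(B)$ and $t_i\in T$. Then
$$t\lambda=\sum(a_i\lambda)t_i\in B\cdot\Cov(B)\,T.$$
The maps $t\lambda$ generate $\Hom(E,L)$, and $\Cov(B)\,T$ consists of covariants with values in $L$. Only finitely many of them are needed, because $T$ is finite and $\dim E<\infty$.
\end{proof}

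\section{Standard modules}

Throughout this section $\k$ is a nonexceptional algebraic subalgebra of $\g$. We attach to it an algebraic subalgebra $\q\supset\k$ and a simple module $P_n$ over each $\q_n:=\q\cap\g_n$.

If $\k$ is not discrete, put $\q=\k$ and $P_n=\C$.

If $\k$ is discrete, pass to a subsequence of the exhaustion for which $\k\cap\cc_1=0$ and, for each $j\geq2$, some subalgebra $\s_j\cong\sl_2$ of $\cc_{j-1}\cap\g_j$ normalizes $\k$. The $\s_j$ commute with one another. Put $\q=\k\oplus\bigoplus_j\s_j$. Then
$$\q_n=\k_n\oplus\s_2\oplus\dots\oplus\s_n.$$
Indeed, an element of $\q_n$ commutes with $\s_j$ for $j>n$, so its image in $\q/\k$ has no component in $\s_j$. Let $P_n=P^{\otimes(n-1)}=\C[t_2,\dots,t_n]$, where $\s_j$ acts on the variable $t_j$ as in Lemma~\ref{moduleP} and $\k_n$ acts trivially. By Dixmier's lemma and the density theorem, $P_n$ is simple.

In both cases let $Q_n\subset G_n$ be the connected subgroup with Lie algebra $\q_n$. A \emph{standard $\g_n$-module} is a module
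$$N_n(F):=U(\g_n)\otimes_{U(\q_n)}(P_n\otimes F),$$
where $F$ is a nonzero rational $Q_n$-module. For a rational $G_n$-module $E$, the tensor identity gives $N_n(F)\otimes E\cong N_n(F\otimes E)$.

\begin{lemma}\label{strict}
On a standard $\g_n$-module, each element of $\k_n$ acts locally finitely, and no element of $\g_n\setminus\k_n$ has an eigenvector.
\end{lemma}

\begin{proof}
An element outside $\q_n$ raises the PBW degree of every nonzero vector. The PBW filtration is $\q_n$-stable, and its quotients have the form $P_n\otimes F'$ with $\dim F'<\infty$. The subalgebra $\k_n$ acts trivially on $P_n$. By Lemma~\ref{moduleP}, an element of $\q_n\setminus\k_n$ raises the polynomial degree of every nonzero vector of $P_n\otimes F'$.
\end{proof}

The \emph{coefficients} of a tensor $\omega\in N\otimes E$ are the vectors $(1\otimes\lambda)\omega\in N$ for $\lambda\in E^*$.

\begin{prop}\label{coefficients}
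Let $S$ be a finite-dimensional subspace of $N_n(F)$. There exist a character $\chi$ of $Q_n$, a rational $G_n$-module $E$, and an injective $\g_n$-homomorphism $\alpha\colon N_n(F)\to N_n(\chi)\otimes E$ such that the coefficients of $\alpha(v)$ generate $N_n(\chi)$ for every nonzero $v\in S$.
\end{prop}

\begin{proof}
Let $d$ bound the PBW degrees of the vectors in $S$, and apply Lemma~\ref{jets} to $Q_n\subset G_n$. The embedding $F\to\chi\otimes E$ induces $\alpha$. If $v=\sum x^I(p_{I,a}\otimes f_a)$ with $p_{I,a}\in P_n$, then
$$\alpha(v)=\sum_{I,a}\sum_{J\leq I}\binom IJ\,x^{I-J}(p_{I,a}\otimes1)\otimes x^Jj(f_a).$$
Choose $p_{I,a}\neq0$ with $|I|$ maximal. The coefficient of $x^Ij(f_a)$ is $p_{I,a}\otimes1$. It generates $N_n(\chi)$ because $P_n$ is simple.
\end{proof}

The next lemma allows several homomorphisms to be merged into one. The phenomenon behind it, that a direct sum of copies of a torsion module can be cyclic, is familiar from Stafford's work on Weyl algebras \cite{S}.

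\begin{lemma}\label{cyclic}
For any $m$ and $r$ there exist a finite-dimensional subalgebra $\b\subset\cc_m$, subalgebras $\a\subset\b\cap\q$ and $\m\subset\b$ with $\a\cap\m=0$, and elements $p_1,\dots,p_r\in U(\b)$ and $0\neq y\in U(\m)$, with the following properties.
\begin{enumerate}
\item If $\k$ is not discrete, then $\a$ is the Lie algebra of a connected commutative algebraic subgroup $A$ of some $G_l$. If $\k$ is discrete, then $\a=\s_{m+1}$.
\item Let $C$ be any one-dimensional rational $A$-module $\C$ in the first case, and let $C=P$ in the second. Put $v_0=1\in C$. Then $(p_1v_0,\dots,p_rv_0)$ generates $X^{\oplus r}$, for some submodule $X$ of $U(\b)\otimes_{U(\a)}C$ containing $yv_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\k$ is discrete, take $\b=\a$, $\m=0$, $y=1$, and choose the $p_i$ so that the vectors $p_iv_0$ are linearly independent. The density theorem gives the claim with $X=P$.

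Suppose $\k$ is not discrete, and first let $r=2$. The nonzero algebraic subalgebra $\k\cap\cc_m$ contains an element $\xi\neq0$ which is either nilpotent, or semisimple with integer eigenvalues. Put $\a=\C\xi$. We shall choose an $\sl_2$-triple $e,h,f$ in $\cc_m$, with span $\s$, and take
$$\b=\s+\a,\qquad \m=\C f,\qquad y=f,\qquad X=U(\s)\s\,v_0.$$

Let $\xi$ be semisimple. Choose a root triple with $[\xi,e]=ce$, $[\xi,f]=-cf$, and $c\neq0$. Let $\Omega$ be its Casimir element, and put
$$p_1=e+f,\qquad p_2=e^2+f^2+\Omega.$$
The five summands have distinct $\xi$-weights. So the module generated by $(p_1v_0,p_2v_0)$ contains
$$(ev_0,0),\quad(fv_0,0),\quad(0,e^2v_0),\quad(0,f^2v_0),\quad(0,\Omega v_0).$$
The elements $e,f$ generate the left ideal $U(\s)\s$. So do $e^2,f^2,\Omega$: the quotient by the left ideal they generate is integrable and is killed by $\Omega$, hence is a trivial module. This proves the claim.

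Let $\xi$ be nilpotent. Choose a triple with $e=\xi$, so that $ev_0=0$, and put
$$p_1=h+f^4,\qquad p_2=f+f^7.$$
The module $X$ is generated by $fv_0$, and this vector is killed by $e^2$ and by $fe-h-2$. Suppose $(p_1v_0,p_2v_0)$ does not generate $X\oplus X$. Then there are homomorphisms $\theta_1,\theta_2$ from $X$ to a simple module, not both zero, with $\theta_1(p_1v_0)+\theta_2(p_2v_0)=0$. As $e$ acts locally nilpotently and $\Omega$ acts by a scalar, the simple module has a highest weight vector $u$, of weight $\mu$ say. The two relations on $fv_0$ give $\theta_i(fv_0)=a_iu+c_ifu$, where $a_i=0$ unless $\mu=-2$. Since $hv_0=efv_0$, our equation reads
$$(\mu c_1+a_2)u+c_2fu+a_1f^3u+c_1f^4u+a_2f^6u+c_2f^7u=0.$$
If $\mu=-2$, all $f^ju$ are nonzero, so all $a_i$ and $c_i$ vanish. If $\mu\neq0,-2$, the first two terms give $c_1=c_2=0$. If $\mu=0$, then $fu=0$. In every case $\theta_1=\theta_2=0$, a contradiction.

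For general $r$, perform this construction $k$ times, where $2^k\geq r$. Each time work inside some $\cc_{m'}$ for which $\g_{m'}$ contains all previous choices. Take the direct sums of the subalgebras $\b$, $\a$, $\m$, and the product of the elements $y$. A tensor product of cyclic vectors generates the outer tensor product of the modules. Hence any $r$ of the $2^k$ products of the elements $p_1,p_2$ have the required property.
\end{proof}

\begin{prop}\label{operators}
Let $\chi$ be a character of $Q_n$ and $E$ a rational $G_n$-module. There exist $l>n$, a standard $\g_l$-module $N'$, and an injective $\g_n$-homomorphism $\varphi\colon N_n(\chi)\otimes E\to N'$ with the following property. For every $\Phi\in\End(E)$ there is $u\in U(\g_l)$ such that $u\varphi=\varphi\circ(1\otimes\Phi)$.
\end{prop}

\begin{proof}
Write $N=N_n(\chi)$. Take $m$, $\n$, $L$ from Theorem~\ref{covariants}. Let $\iota_1,\dots,\iota_r$ be covariants generating $\Hom(E,L)$, and let $0\neq t\in L\cap U(\n)$. Apply Lemma~\ref{cyclic} to $m$ and $r$, and let $A$ be the connected group with Lie algebra $\a$. Choose $l>m$ with $\b\subset\g_l$, and $d$ with $p_i\iota_i(E)\subset U_d(\g_l)$ for all $i$.

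We first construct $N'$. If $\Gamma'\subset G_l$ is reductive, then $G_l/\Gamma'$ is affine, so its $Q_l$-orbits and their finite covers are quasi-affine. Thus $Q_l/Q_n$ is quasi-affine, and if $\k$ is discrete so is $Q_l/Q_nA$. By Lemma~\ref{jets} there is a rational $Q_l$-module $F$ containing a $Q_nA$-eigenvector $o$ on which $Q_n$ acts by $\chi$. (If $A$ is commutative, first embed $\chi$ in $F$, and then choose an $A$-eigenvector in the $\chi$-eigenspace.) The same lemma, applied to $G_nA\subset G_l$, gives a rational $G_l$-module $E'$ and a $G_nA$-eigenvector $\varepsilon\in E'$ such that the vectors $x^I\varepsilon$ with $|I|\leq d$ are linearly independent. The semisimple group $G_n$ fixes $\varepsilon$. Put
$$N':=N_l(F)\otimes E'\cong N_l(F\otimes E').$$

If $\k$ is not discrete, let $C$ be the character by which $A$ acts on $o\otimes\varepsilon$. If $\k$ is discrete, let $C=P$, and view $P_n\otimes C$ inside $P_l$ using the variable $t_{m+1}$. Since $\q_l\cap(\g_n\oplus\a)=\q_n\oplus\a$, the PBW theorem shows that $o$ determines an embedding of $(\g_n\oplus\a)$-modules $N\otimes C\to N_l(F)\otimes\varepsilon$. It extends to a $\g_l$-homomorphism
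$$\pi\colon\widetilde N:=U(\g_l)\otimes_{U(\g_n\oplus\a)}(N\otimes C)\longrightarrow N'.$$
The vector $x^I(w\otimes\varepsilon)$ equals $w\otimes x^I\varepsilon$ plus terms involving $x^J\varepsilon$ with $|J|<|I|$. Hence $\pi$ is injective on $U_d(\g_l)(N\otimes C)$.

Define $\g_n$-homomorphisms $N\otimes E\to\widetilde N$ by
$$\varphi_i(w\otimes\eta):=\iota_i(\eta)(w\otimes v_0),\qquad\widetilde\varphi:=\sum_ip_i\varphi_i,$$
and put $\varphi=\pi\widetilde\varphi$. By the choice of $d$, it is enough to prove both assertions for $\widetilde\varphi$.

Lemma~\ref{cyclic} provides $c_{ik},c_k\in U(\b)$ such that
$$c_{ik}\,p_jv_0=\delta_{jk}\,p_iv_0,\qquad c_k\,p_jv_0=\delta_{jk}\,yv_0$$
in $U(\b)\otimes_{U(\a)}C$. As $\b$ commutes with $\g_m$, an element of $U(\b)$ which kills $v_0$ kills the image of every $\varphi_j$. Therefore
\begin{equation}\label{decode}
c_{ik}\,\widetilde\varphi=p_i\varphi_k,\qquad c_k\,\widetilde\varphi=y\varphi_k.
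\end{equation}
Let $\Phi\in\End(E)$. Since $\iota_i\circ\Phi\in\Hom(E,L)$, we have $\iota_i\circ\Phi=\sum_kb_{ik}\iota_k$ for some $b_{ik}\in U(\g_m)$. By \eqref{decode},
$$\widetilde\varphi\circ(1\otimes\Phi)=\sum_{i,k}b_{ik}\,p_i\varphi_k=\Big(\sum_{i,k}b_{ik}c_{ik}\Big)\widetilde\varphi.$$

Finally, suppose $\widetilde\varphi(\omega)=0$, and let $w=(1\otimes\lambda)\omega$ be a coefficient of $\omega$. By \eqref{decode}, $y\varphi_k(\omega)=0$ for all $k$. The map $t\lambda$ is a left $U(\g_m)$-linear combination of the $\iota_k$, so $yt\,(w\otimes v_0)=0$. The subalgebra $\m\oplus\n$ meets $\g_n\oplus\a$ trivially, so $\widetilde N$ is free over the domain $U(\m\oplus\n)$. As $yt\neq0$, we get $w=0$. Hence $\omega=0$.
\end{proof}

\section{Fernando--Kac subalgebras of $\sl_\infty$, $\so_\infty$, and $\sp_\infty$}

We can now prove the main result of the paper.

\begin{thm}\label{main}
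Let $\g$ be $\sl_\infty$, $\so_\infty$, or $\sp_\infty$, and let $\k\subset\g$ be a nonexceptional subalgebra. The following are equivalent:
\begin{enumerate}
\item $\k=\g[M]$ for some simple $\g$-module $M$;
\item $\k$ is algebraic.
\end{enumerate}
When they hold, $M$ can be chosen to contain any given standard module.
\end{thm}

\begin{proof}
Proposition~\ref{necessity} shows that (1) implies (2). Assume $\k$ is algebraic.

Let $N$ be a standard $\g_n$-module and $S\subset N$ a finite-dimensional subspace. Take $\alpha\colon N\to N_n(\chi)\otimes E$ from Proposition~\ref{coefficients}, and then $\varphi\colon N_n(\chi)\otimes E\to N'$ from Proposition~\ref{operators}. The composite $\psi=\varphi\alpha$ embeds $N$ in the standard $\g_l$-module $N'$. We claim that
\begin{equation}\label{generate}
\psi(N)\subset U(\g_l)\,\psi(v)\quad\text{for every nonzero }v\in S.
\end{equation}
The vectors $w\in N_n(\chi)$ with $\varphi(w\otimes E)\subset U(\g_l)\psi(v)$ form a $\g_n$-submodule, because
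$$\varphi(xw\otimes\eta)=x\varphi(w\otimes\eta)-\varphi(w\otimes x\eta).$$
Proposition~\ref{operators}, applied to operators $\Phi$ of rank one, shows that this submodule contains all coefficients of $\alpha(v)$. Hence it is all of $N_n(\chi)$, and \eqref{generate} follows.

Start from any standard module $N_1$ and repeat this step. We obtain a chain $N_1\subset N_2\subset\cdots$, where $N_i$ is a standard $\g_{n_i}$-module and $n_1<n_2<\cdots$. Fix a countable basis of each $N_i$ when it is constructed. At the $i$-th step take for $S$ the span $S_i$ of the first $i$ basis vectors of each of $N_1,\dots,N_i$.

The union $M=\bigcup_iN_i$ is a $\g$-module. A nonzero vector $v\in M$ lies in $S_i$ for all large $i$, and then $N_i\subset U(\g)v$ by \eqref{generate}. Thus $M$ is simple. Lemma~\ref{strict} gives $\g[M]=\k$.
\end{proof}

\begin{cor}\label{examples}
The following subalgebras of $\g$ are Fernando--Kac:
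\begin{enumerate}
\item all finite-dimensional algebraic subalgebras;
\item all subalgebras containing a splitting Cartan subalgebra;
\item all algebraic subalgebras containing an infinite-dimensional simple subalgebra.
\end{enumerate}
\end{cor}

\begin{proof}
A subalgebra of $\g_n$ is centralized by $\cc_n$, which gives (1). A subalgebra as in (2) is the sum of the Cartan subalgebra and some root spaces. It is therefore algebraic and not discrete.

A subalgebra $\k$ as in (3) contains a copy of $\sl_\infty$, by Baranov's classification of simple finitary Lie algebras \cite{Ba}. The root vectors of this copy are conjugate, so they have a common rank $c$ as operators on $V$. Its subalgebra $\sl_k$ is generated by $k$ root vectors, so it maps $V$ and $V_*$ into subspaces of dimension at most $ck$. If $\k\cap\cc_n=0$, restriction to $V_n$ and $V_{*n}$ gives $k^2-1\leq2ck\dim V_n$ for all $k$. This is impossible, so $\k$ is not discrete.
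\end{proof}

After stabilization there are no exceptions.

\begin{cor}
Let $\widehat\g$ be the Lie algebra of the same type as $\g$ attached to $V\oplus V$ and $V_*\oplus V_*$, and embed $\g$ in $\widehat\g$ using the first summand. An arbitrary subalgebra of $\g$ is Fernando--Kac in $\widehat\g$ if and only if it is algebraic.
\end{cor}

\begin{proof}
The copy of $\g$ attached to the second summand centralizes the subalgebra. It contains a copy of $\sl_2$ annihilating any given finite set of vectors and covectors. So the subalgebra is not exceptional in $\widehat\g$.
\end{proof}

Exceptional subalgebras are infinite dimensional but small. If $\k\cap\cc_n=0$, then $\dim\k_m\leq2\dim V_n\cdot\dim V_m$ for all $m\geq n$, whereas $\dim\g_m$ is quadratic in $\dim V_m$. The hypothesis that $\k$ is not exceptional is needed only to provide Lemma~\ref{cyclic}. Whether every exceptional algebraic subalgebra is Fernando--Kac in $\g$ itself remains open.

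\section{Parabolic subalgebras and trace conditions}

A Borel subalgebra of $\g$ is a maximal locally solvable subalgebra, and a subalgebra containing one is called parabolic. By \cite{DP} and \cite{D}, every Borel subalgebra of $\sl_\infty$ is the stabilizer of a maximal closed generalized flag in $V$. In such a flag the successor $F''$ of each pair $F'\subset F''$ is closed, and $\dim F''/F'=1$ whenever $F'$ is closed. Every Borel subalgebra of $\so_\infty$ or $\sp_\infty$ is the stabilizer of a maximal closed isotropic generalized flag \cite{D}.

\begin{lemma}\label{borel}
No Borel subalgebra $\b$ of $\g$ is discrete.
\end{lemma}

\begin{proof}
Fix $n$. Let first $\g=\sl_\infty$. If the flag of $\b$ had finitely many pairs, every predecessor would be zero or a successor, hence closed, and $V$ would be finite dimensional. So the flag has infinitely many closed members. One of them, say $F$, satisfies $\dim F>\dim V_n$ and $\dim F^\perp>\dim V_n$. The abelian subalgebra $F\otimes F^\perp$ is normalized by $\b$, so it lies in $\b$ by maximality. It meets $\cc_n$ nontrivially.

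In the other two cases $\b$ stabilizes an isotropic subspace $F$ with $\dim F\geq\dim V_n+2$. The same argument applies to the span of $F*F$.
\end{proof}

We recall the description of parabolic subalgebras in \cite[Theorems 5.6 and 6.6]{DCP}. A parabolic subalgebra $\p$ lies in a subalgebra $\p_+$ which is the stabilizer of a taut couple of generalized flags (for $\sl_\infty$) or of a self-taut generalized flag (for $\so_\infty$ and $\sp_\infty$). Let $F''_\gamma/F'_\gamma$, for $\gamma\in C_\infty$, be the quotients of the flag in $V$ corresponding to the infinite-dimensional general linear blocks of $\p_+$. The traces on these quotients define a homomorphism
$$\tr\colon\p_+\longrightarrow\bigoplus_{\gamma\in C_\infty}\C,$$
and $\p$ contains its kernel $\p_-$. Thus $\p$ is determined by $\p_+$ and the subspace $\tr(\p)$. We say that $\p$ has \emph{rational trace conditions} if $\tr(\p)$ is spanned by vectors with rational coordinates.

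\begin{thm}\label{parabolic}
A parabolic subalgebra of $\sl_\infty$, $\so_\infty$, or $\sp_\infty$ is Fernando--Kac if and only if it has rational trace conditions. All Borel subalgebras, and all parabolic subalgebras of the form $\p_+$ or $\p_-$, are Fernando--Kac.
\end{thm}

\begin{proof}
By Lemma~\ref{borel} and Theorem~\ref{main}, a parabolic subalgebra $\p$ is Fernando--Kac exactly when it is algebraic. Stabilizers of families of subspaces are algebraic. This settles the Borel subalgebras and $\p_+$.

Let $\Pi_n\subset G_n$ be the connected subgroup with Lie algebra $\p_+\cap\g_n$. The determinant on $(V_n\cap F''_\gamma)/(V_n\cap F'_\gamma)$ is a character of $\Pi_n$, trivial for all but finitely many $\gamma$. Its differential is the $\gamma$-component of $\tr$. So the restriction of $\tr$ to $\p_+\cap\g_n$ is the differential of a homomorphism from $\Pi_n$ to a torus. Images and preimages of algebraic subalgebras under such a differential are algebraic. The algebraic subalgebras of the Lie algebra of a torus are its rational subspaces.

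If $\p$ is algebraic, then $\tr(\p)=\bigcup_n\tr(\p\cap\g_n)$ is therefore rational. Conversely, if $\tr(\p)$ is rational, then each $\p\cap\g_n$ is the preimage of a rational subspace and is algebraic. This applies in particular to $\p_-$.
\end{proof}

For example, write $V$ and $V_*$ as direct sums of three mutually dual pairs of infinite-dimensional spaces. For $c\in\C$, the elements
$$\begin{pmatrix}A_1&*&*\\0&A_2&*\\0&0&A_3\end{pmatrix}\in\sl(V,V_*)\qquad\text{with}\qquad\tr A_1=c\,\tr A_2$$
form a parabolic subalgebra $\p_c$. All the $\p_c$ have the same normalizer, the same linear nilradical, and the same Levi components. By Theorem~\ref{parabolic}, $\p_c$ is the Fernando--Kac subalgebra of a simple module if and only if $c\in\Q$.

\end{document}
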